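# A Ray–Knight theorem for Brownian motion indexed by any Lévy tree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Le Gall proved that the local time of Brownian motion indexed by the Brownian tree, together with its derivative, is a Markov process in the space variable. We prove this for every Lévy tree and for the corresponding super-Brownian motions. The process is an explicit Doob transform of a time-changed integrated Lévy process. We also treat stable trees of fixed volume. For the Brownian tree, this gives the diffusion equation for the density of ISE conjectured by Chapuy and Marckert.

## 1. Introduction

Consider a critical or subcritical branching mechanism
$$\psi(\lambda)=a\lambda+b\lambda^2+\int_0^\infty(e^{-\lambda r}-1+\lambda r)\,\pi(dr),\qquad a,b\ge0,\quad \int (r\wedge r^2)\,\pi(dr)<\infty .$$
We assume only Grey's condition $\int^\infty d\lambda/\psi(\lambda)<\infty$, under which the $\psi$-Lévy tree exists as a compact real tree [7].

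Let $\mathbb N_0$ be the excursion measure of linear Brownian motion indexed by this tree and started at $0$, and let $\mathcal Y$ be its occupation measure. Let $\mathbb P_\mu$ be the law of super-Brownian motion $X$ with mechanism $\psi$ and $X_0=\mu$. Under $\mathbb P_\mu$ we put $\mathcal Y=\int_0^\infty X_s\,ds$. In both cases $\ell^x$ denotes the density of $\mathcal Y$, and $\dot\ell^x$ its right derivative.

### Previous results

For $\psi(\lambda)=2\lambda^2$, Le Gall [11] proved that $(\ell^x,\dot\ell^x)_{x\ge0}$ is time-homogeneous Markov under $\mathbb N_0$ and $\mathbb P_{\alpha\delta_0}$, and that the two half-lines are independent given $(\ell^0,\dot\ell^0)$. Le Gall and Perkins [13] identified the process by a stochastic differential equation. Le Gall [12] obtained an analogue for the Brownian plane.

Chapuy and Marckert [4] conjectured a similar equation for the Brownian tree of volume one, that is, for integrated super-Brownian excursion (ISE). This case is left open in [13].

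For stable $\psi$, the local time is continuous [16], and its differentiability is studied in [5]. Hong, Yang and Zhang [10] showed that $\{\ell>0\}$ is an interval, and found the law of $\ell^0$ and the boundary Hölder exponent. For discrete labelled trees, product formulas and Markov properties appear in [3, 6, 15]. To my knowledge, the Markov property of the local time was not known for any non-quadratic $\psi$.

### New results

Put
$$\phi(\lambda)=\Big(\int_0^\lambda\psi(s)\,ds\Big)^{1/2}.$$
Section 2 shows that there is a Lévy process $U$ without negative jumps such that $Ee^{-\lambda U_t}=e^{t\phi(\lambda)}$, and that $U_t$ has a smooth positive density $p_t$. Define
$$h(t,y)=p_t(y)/t,\qquad (t,y)\in\mathbb H:=(0,\infty)\times\mathbb R .$$

Let $\eta$ be the Lévy process without positive jumps, started at $y$, with $Ee^{\lambda(\eta_s-y)}=e^{s\psi(\lambda)}$. Its generator is
$$\mathcal Dg(y)=ag'(y)+bg''(y)+\int\big(g(y-r)-g(y)+rg'(y)\big)\pi(dr).$$
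For $(t,y)\in\mathbb H$ set
$$W_s=t^2+4\int_0^s\eta_r\,dr,\qquad S=\inf\{s:W_s=0\},\qquad \chi_s=\int_0^sW_r^{-1/2}dr .$$
The *free process* is $(L_x,Y_x)=(\sqrt{W_s},\eta_s)$ for $x=\chi_s$, killed at $\zeta=\chi_S$. Thus
$$L_x=t+2\int_0^xY_z\,dz,\qquad Y_x=\eta\Big(\int_0^xL_z\,dz\Big),\qquad x<\zeta .$$
It is strong Markov, with laws $P_{t,y}$ and generator $\mathcal A=2y\,\partial_t+t\,\mathcal D$.

We will show that $h$ is excessive for this process. Its Doob transform [18, §62] is the strong Markov process whose laws $Q_{t,y}$ satisfy
$$Q_{t,y}[F;\,T<\zeta]=h(t,y)^{-1}P_{t,y}[F\,h(L_T,Y_T);\,T<\zeta]\tag{1}$$
for stopping times $T$ and $\mathcal F_T$-measurable $F\ge0$. We take $(0,0)$ as the cemetery state.

**Theorem 1.** *Work under $\mathbb P_{\alpha\delta_0}$ with $\alpha>0$ and put $c_\alpha=\alpha$, or under $\mathbb N_0$ and put $\alpha=0$, $c_0=1$.*

*(a) The measure $\mathcal Y$ has a continuous density $\ell$, which is a primitive of a càdlàg function $\dot\ell$ without positive jumps. The set $\{\ell>0\}$ is an open interval containing $0$.*

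*(b) The pair $(\ell^0,\frac12\dot\ell^0)$ has density $c_\alpha\,t^{-1}p_t(y)\,p_t(-\alpha-y)$ on $\mathbb H$. Given that it equals $(t,y)$, the processes*
$$(\ell^x,\tfrac12\dot\ell^x)_{x\ge0}\qquad\text{and}\qquad(\ell^{-x},-\tfrac12\dot\ell^{(-x)-})_{x\ge0}$$
*are independent, with laws $Q_{t,y}$ and $Q_{t,-\alpha-y}$. In particular, $(\ell^x,\dot\ell^x)_{x\geq0}$ is a time-homogeneous strong Markov process whose kernel does not depend on $\alpha$.*

*(c) Under $\mathbb P_\mu$, for any finite $\mu$ carried by $(-\infty,0]$, the process $(\ell^x,\dot\ell^x)_{x>0}$ is Markov with the same kernel.*

The generator of the transform, on $C_c^2(\mathbb H)$ and in the local martingale sense before $\zeta$, is $g\mapsto h^{-1}\mathcal A(hg)$. Since $\mathcal Ah=0$ (Lemma 5), this equals
$$2y\,\partial_tg+t\Big[b\,\partial_y^2g+d(t,y)\,\partial_yg+\int\big(g(t,y-r)-g(t,y)+r\,\partial_yg\big)\frac{p_t(y-r)}{p_t(y)}\pi(dr)\Big],$$
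where
$$d(t,y)=a+2b\,\frac{p_t'(y)}{p_t(y)}+\int r\Big(1-\frac{p_t(y-r)}{p_t(y)}\Big)\pi(dr).$$
For $\psi=2\lambda^2$ we recover the theorems of [11] and the equation of [13]. When $\pi$ is infinite, (1) shows that the jumps of $\dot\ell$ are dense in $\{\ell>0\}$.

Now let $\psi(\lambda)=c\lambda^\gamma$ with $1<\gamma\le2$. Let $\mathbb N^{(1)}$ be $\mathbb N_0$ conditioned on $\mathcal Y(\mathbb R)=1$, defined as usual by scaling. For $q\ge0$ put $\lambda_q=\psi^{-1}(q)$ and
$$\phi_q(\lambda)=\operatorname{sgn}(\lambda-\lambda_q)\Big(\int_{\lambda_q}^\lambda(\psi(s)-q)\,ds\Big)^{1/2}.\tag{2}$$
Section 6 shows that there is a smooth positive probability density $\bar p_t$ on $\mathbb R\times(0,\infty)$ with
$$\iint e^{-\lambda y-qv}\,\bar p_t(y,v)\,dy\,dv=e^{t\phi_q(\lambda)}.$$
It also shows that $k(t,y,v)=\bar p_t(y,v)/t$, extended by $0$ for $v\le0$, is excessive for the free triple $(L_x,Y_x,v-\int_0^xL)$. Let $Q_{t,y,v}$ be the corresponding Doob transform, with cemetery $(0,0,0)$. Put
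$$\Theta_x=\Big(\ell^x,\ \tfrac12\dot\ell^x,\ \int_x^\infty\ell^z\,dz\Big),\qquad x_*=\inf\{x:\ell^x>0\}.$$
Here $x_*>-\infty$, because the range is compact in the stable case [7, §4.5].

**Theorem 2.** *The following hold under $\mathbb N^{(1)}$.*

*(a) The density of $\Theta_0$ is proportional to $t^{-1}\bar p_t(y,v)\,\bar p_t(-y,1-v)$. Given $(\Theta_x)_{x\le0}$, the process $(\Theta_x)_{x\ge0}$ has law $Q_{\Theta_0}$.*

*(b) The process $(\Theta_{x_*+x})_{x>0}$ is time-homogeneous Markov with the same kernel.*

*(c) Let $\psi=2\lambda^2$, and let $\mathsf f(x)$ be either $\ell^x$ or $\ell^{x_*+x}$. There is a Brownian motion $B$, possibly on an enlarged space, such that on the interval $\{x>0:\mathsf f(x)>0\}$,*
$$d\mathsf f'(x)=4\sqrt{\mathsf f(x)}\,dB_x+8\,\mathsf f(x)\,\frac{\partial_y\bar p_{\mathsf f(x)}}{\bar p_{\mathsf f(x)}}\Big(\tfrac12\mathsf f'(x),\,1-\int_{-\infty}^x\mathsf f\Big)dx .$$

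Part (c) is the equation of [4, Conjecture 7], in both its shifted and unshifted forms. The constant depends on the normalisation: the density $\kappa\,\mathsf f(\kappa x)$ has noise coefficient $4\kappa^2$, and $\kappa=2^{-3/4}$ gives the $\sqrt2$ of [4]. The drift is smooth on the open state space. As in [13], no continuity is asserted at $\mathsf f=0$.

### Method

The proofs in [11, 13] rely on excursion theory for the Brownian snake. We instead construct the Markov process first, compute its Laplace functional, and check that it is the Laplace functional of $\mathcal Y$. The regularity of $\ell$ is a consequence.

Several ingredients have antecedents. The quadratic free process is the companion diffusion of [4]. Kendall's identity plays the role of the cyclic shift in [11]. Burgers equations for Laplace exponents occur in [2]. The quadratic case of (2) appears in [14], and [6] has discrete counterparts of the formulas in Theorem 1(b).

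## 2. The half-line problem

Let $\mathcal C$ be the set of bounded continuous nonnegative functions, on $\mathbb R$ or on $[0,\infty)$ according to context. For $f\in\mathcal C$ consider
$$\tfrac12u''=\psi(u)-f.\tag{3}$$
If $u,\tilde u$ are bounded nonnegative solutions, then $(u-\tilde u)^+$ is bounded and convex. On $[0,\infty)$ it is therefore nonincreasing. On $\mathbb R$ it is constant, hence zero because $\psi$ is strictly increasing. So there is at most one bounded nonnegative solution $u_f$ on $\mathbb R$. There is also at most one, $u_{f,\lambda}$, on $[0,\infty)$ with value $\lambda\ge0$ at $0$.

We use the standard log-Laplace formulas for superprocesses and their exit measures ([9], [7, Ch. 4]). These solutions exist, $u_{f,\lambda}\le\lambda\vee\psi^{-1}(\sup f)$, and
$$\mathbb E_\mu e^{-\langle\mathcal Y,f\rangle}=e^{-\langle\mu,u_f\rangle},\qquad \mathbb N_0(1-e^{-\langle\mathcal Y,f\rangle})=u_f(0),\tag{4}$$
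$$\mathbb E_\mu e^{-\lambda Z-\langle\mathcal Y^+,f\rangle}=e^{-\langle\mu,u_{f,\lambda}\rangle}.\tag{5}$$
In (5), $\mu$ is carried by $[0,\infty)$, $Z$ is the mass of the exit measure from $(0,\infty)$, and $\mathcal Y^+$ is the occupation measure before exit.

Define
$$\phi_f(\lambda)=-\tfrac12u_{f,\lambda}'(0).$$
Taylor's formula and (3) give
$$\Big|\phi_f(\lambda)-\frac{\lambda-u_{f,\lambda}(\varepsilon)}{2\varepsilon}\Big|\le\frac\varepsilon2\,\big(\psi(\lambda)\vee\sup f\big).\tag{6}$$
By (5) and (6), $\phi_f$ is continuous on $[0,\infty)$, and $\phi_{f_n}\to\phi_f$ pointwise when $f_n\uparrow f$ in $\mathcal C$.

Suppose $f$ is a constant $q$. Comparison with the constant solution $\lambda_q=\psi^{-1}(q)$ shows that $u=u_{q,\lambda}$ is convex or concave. Being bounded, it is monotone, with $u\to\lambda_q$ and $u'\to0$ at infinity. Multiplying (3) by $u'$ and integrating gives formula (2). In particular $\phi_0=\phi$.

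**Lemma 3.** *Let $f\in\mathcal C$.*

*(i) There is a possibly killed Lévy process without negative jumps whose marginals $\mu_t^f$ satisfy $\int e^{-\lambda y}\mu^f_t(dy)=e^{t\phi_f(\lambda)}$. If $f\le g$, then $\mu_t^g\le\mu_t^f$.*

*(ii) There is a finite measure $\nu_f$ on $[0,\infty)$ with $\phi(\lambda)-\phi_f(\lambda)=\int e^{-\lambda z}\nu_f(dz)$. Its mass $\|\nu_f\|=-\phi_f(0)$ is nondecreasing in $f$.*

*Proof.* Under $\mathbb P_{\delta_\varepsilon}$, the pair $(Z,\langle\mathcal Y^+,f\rangle)$ is infinitely divisible in $[0,\infty)^2$. If $(d_1,d_2)$ is its drift and $n$ its Lévy measure, then
$$u_{f,\lambda}(\varepsilon)=d_1\lambda+d_2+\int(1-e^{-\lambda z-v})\,n(dz,dv),\qquad u_{0,\lambda}(\varepsilon)=d_1\lambda+\int(1-e^{-\lambda z})\,n(dz,dv).$$
Hence $(u_{f,\lambda}(\varepsilon)-u_{0,\lambda}(\varepsilon))/2\varepsilon$ is completely monotone in $\lambda$. So is its limit $\phi-\phi_f$, which is finite and continuous at $0$. Bernstein's theorem gives $\nu_f$.

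Put $m=t/2\varepsilon$ and consider the subprobability measures
$$\mathbb E_{m\delta_\varepsilon}\big[e^{-\langle\mathcal Y^+,f\rangle};\,Z-m\in\cdot\,\big].$$
They decrease with $f$. They are multiples of infinitely divisible laws with Lévy measure on $(0,\infty)$. By (5) and (6), their Laplace transforms converge on $[0,\infty)$, as $\varepsilon\to0$, to the continuous function $e^{t\phi_f}$. They therefore converge weakly, and both properties pass to the limit. This proves (i) and the monotonicity in (ii). ∎

**Lemma 4.** *The measure $\mu_t^f$ has a density, smooth in $(t,y)\in\mathbb H$, given by*
$$p_t^f(y)=\frac1{2\pi i}\int_{1+i\mathbb R}e^{\lambda y+t\phi_f(\lambda)}\,d\lambda .\tag{7}$$
*The integrand decays faster than any power of $|\lambda|$, uniformly for $(t,y)$ in compact sets and $\sup f$ bounded.*

*The density $p_t=p_t^0$ is positive. Its supremum $\|p_t\|_\infty$ is finite, nonincreasing in $t$, and $O(t^{-1/2})$ as $t\to\infty$. Finally,*
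$$0\le p_t-p_t^f\le t\,\nu_f*p_t.\tag{8}$$

*Proof.* In this proof $c,C$ are positive constants. For $\theta>0$ put
$$A(\theta)=-\operatorname{Re}\phi(i\theta)\ge0,\qquad K(\theta)=b\theta^2+\int(1\wedge\theta^2r^2)\,\pi(dr),\qquad M(\theta)=\psi(\theta)/\theta .$$
By analytic continuation, $\phi(i\theta)^2=i\int_0^\theta\psi(is)\,ds$. Taking imaginary parts gives
$$2A(\theta)\,|\operatorname{Im}\phi(i\theta)|=\frac{b\theta^3}3+\theta\int\Big(1-\frac{\sin\theta r}{\theta r}\Big)\pi(dr)\ge c\,\theta K(\theta).$$
The inequality $|e^{-iv}-1+iv|\le C(e^{-v}-1+v)$ for $v\geq0$ gives $|\psi(is)|\le C\psi(s)$. Hence $|\phi(i\theta)|\le C\theta\sqrt{M(\theta)}$, and
$$A\ge cK/\sqrt M.$$
By Cauchy–Schwarz on $\{r\le1\}$,
$$M(\theta)\le a+b\theta+\int r(1\wedge\theta r)\,\pi(dr)\le C+C\sqrt{K(\theta)}.$$
Since $M$ is nondecreasing, Grey's condition gives
$$\frac{\log\theta}{2M(\theta)}\le\int_{\sqrt\theta}^\theta\frac{d\lambda}{\psi(\lambda)}\longrightarrow0\qquad(\theta\to\infty).$$
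Thus $A(\theta)\ge cM(\theta)^{3/2}\ge(\log\theta)^{3/2}$ for large $\theta$. The bound $A\geq cK/\sqrt M$ then also gives $A(\theta)\ge c(\theta^2\wedge1)$ for all $\theta$.

The Lévy–Khintchine formula for $\phi$ gives $\operatorname{Re}\phi(1+i\theta)\le C-e^{-1}A(|\theta|)$. Moreover $|\phi_f-\phi|\le\|\nu_f\|$ on the right half-plane. Fourier inversion now gives (7), the decay and the smoothness. It also gives $\|p_t\|_\infty\le\int_0^\infty e^{-tA(\theta)}d\theta$, which is finite and is $O(t^{-1/2})$ as $t\to\infty$. Monotonicity in $t$ follows from the semigroup property.

Since $\phi(\lambda)/\lambda\to\infty$, the process $U$ has unbounded variation, so $U_t$ has support $\mathbb R$ [17, Thm 24.10]. Then $\{p_{t/2}>0\}$ is open and dense, and $p_t=p_{t/2}*p_{t/2}>0$.

Finally, comparing Laplace transforms gives $p_t-p_t^f=\int_0^tp_s^f*\nu_f*p_{t-s}\,ds$. With $p_s^f\le p_s$, this proves (8). ∎

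## 3. Harmonic functions of the free process

Fix $f\in\mathcal C$. For $x\ge0$ write $f_x=f(x+\cdot)$ and
$$H(x,t,y)=p_t^{f_x}(y)/t.$$
Then $0\le H\le h$, with $H=h$ when $f_x=0$.

**Lemma 5.** *The function $H$ is $C^1$ in $x$ and smooth in $(t,y)$, and*
$$\partial_xH+\mathcal AH=f(x)\,t\,H.$$
*In particular $\mathcal Ah=0$.*

*Proof.* Put $\Phi(x,\lambda)=\phi_{f_x}(\lambda)$. By Lemma 3, $\Phi(x,\cdot)-\phi$ is analytic on $\{\operatorname{Re}\lambda>0\}$ and bounded uniformly in $x$.

Fix $\lambda>0$ and let $u=u_{f_x,\lambda}$. By uniqueness, $u(\varepsilon+\cdot)=u_{f_{x+\varepsilon},u(\varepsilon)}$. So $u'(\varepsilon)=-2\Phi(x+\varepsilon,u(\varepsilon))$, and (3) gives
$$\Phi(x+\varepsilon,u(\varepsilon))-\Phi(x,\lambda)=\int_0^\varepsilon\big(f(x+z)-\psi(u(z))\big)\,dz .$$
By (6), $u(\varepsilon)=\lambda-2\varepsilon\Phi(x,\lambda)+O(\varepsilon^2)$, uniformly in $x$. It follows first that $\Phi(\cdot,\lambda)$ is Lipschitz. By Vitali's theorem, $\Phi$ and $\partial_\lambda\Phi$ are then jointly continuous on $[0,\infty)\times\{\operatorname{Re}\lambda>0\}$. Dividing by $\varepsilon$ and letting $\varepsilon\downarrow0$ gives
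$$\partial_x\Phi=2\Phi\,\partial_\lambda\Phi-\psi(\lambda)+f(x)\tag{9}$$
as a right derivative. The right side is continuous, so (9) holds in integrated form. That form extends analytically to $\operatorname{Re}\lambda>0$.

Write
$$[g]=\frac1{2\pi i}\int_{1+i\mathbb R}g(\lambda)\,e^{\lambda y+t\Phi(x,\lambda)}d\lambda,$$
so that $tH=[1]$. All the functions $g$ below grow at most polynomially, so Lemma 4 justifies the following operations. Integration by parts in $\lambda$ gives $yH=-[\partial_\lambda\Phi]$. Also $\mathcal De^{\lambda y}=\psi(\lambda)e^{\lambda y}$. Hence
$$\partial_xH=[\partial_x\Phi],\qquad 2y\,\partial_tH=-[2\Phi\,\partial_\lambda\Phi],\qquad t\,\mathcal DH=[\psi].$$
By (9), the sum is $f(x)[1]=f(x)\,tH$. ∎

For $0<\varepsilon<t$ put
$$T_\varepsilon=\inf\{x<\zeta:L_x=\varepsilon\},\qquad S_\varepsilon=\inf\{s:W_s=\varepsilon^2\},\qquad I_x=\int_0^xf(z)L_z\,dz,$$
with $\inf\emptyset=\infty$. By the law of large numbers $W_s=O(s^2)$, so $\zeta=\infty$ when $S=\infty$. Hence $T_\varepsilon\wedge x<\zeta$ holds $P_{t,y}$-a.s. for every $x$.

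Apply Itô's formula and Lemma 5 to
$$H(\chi_s,\sqrt{W_s},\eta_s)\exp\Big(-\int_0^sf(\chi_r)\,dr\Big).$$
Stopped at $S_\varepsilon$, this is a local martingale bounded by $\|p_\varepsilon\|_\infty/\varepsilon$. After the time change,
$$e^{-I_x}H(x,L_x,Y_x),\ \text{stopped at }T_\varepsilon,\text{ is a bounded }P_{t,y}\text{-martingale.}\tag{10}$$

With $f=0$, Fatou's lemma and right continuity show that $h$ is excessive. So $Q_{t,y}$ is well defined. By (1) and (10), $Q_{t,y}(T_\varepsilon\wedge x<\zeta)=1$ for every $x$. Since $L$ is positive and continuous on $[0,\zeta)$, we get, $Q_{t,y}$-a.s.,
$$T_\varepsilon\uparrow\zeta\ \text{ as }\varepsilon\downarrow0,\qquad\text{and}\qquad T_\varepsilon<\zeta\ \text{ on }\{\zeta<\infty\}.$$
Applying (1) at the hitting time of a level $m>t$ gives
$$Q_{t,y}(\sup L>m)\le\frac{\|p_m\|_\infty}{m\,h(t,y)}.$$
So $L$ is $Q_{t,y}$-a.s. bounded.

## 4. The Laplace functional of the Doob transform

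The next lemma shows that no boundary term appears when $\varepsilon\to0$ in (10).

**Lemma 6.** *Let $\nu$ be a finite measure on $[0,\infty)$, and put $\rho(t,y)=\nu*p_t(y)/h(t,y)$. For every $(t,y)\in\mathbb H$, the event*
$$\mathcal B=\Big\{\zeta<\infty,\ \liminf_{n\to\infty}\rho(1/n,Y_{T_{1/n}})>0\Big\}$$
*is $Q_{t,y}$-null.*

*Proof. Step 1: almost every starting point.* Fix $m>0$. For $\varepsilon<t$, (1) gives
$$h(t,y)\,Q_{t,y}\Big[\rho(\varepsilon,Y_{T_\varepsilon});\ \zeta<\infty,\ \int_0^\zeta L\le m\Big]\le P_{t,y}\big[\nu*p_\varepsilon(\eta_{S_\varepsilon});\,S_\varepsilon\le m\big]=:J_\varepsilon(t,y).$$
Fix the path $\eta$ and put $w=t^2-\varepsilon^2$. Then $S_\varepsilon$ is the first time $4\int_0^s\eta$ reaches $-w$. The image of $dw$ under $w\mapsto S_\varepsilon$, restricted to finite times, is the Stieltjes measure of $s\mapsto-\min_{r\le s}4\int_0^r\eta$. This measure is at most $4\eta_s^-\,ds$.

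Lebesgue measure is invariant for $\eta$. Integrating over $t$ and then over $y$, we obtain
$$\int_{\mathbb R}\int_\varepsilon^\infty J_\varepsilon(t,y)\,2t\,dt\,dy\le4m\int y^-\,\nu*p_\varepsilon(y)\,dy\le4m\,\|\nu\|\,E[U_\varepsilon^-].$$
The last inequality holds because $\nu$ is carried by $[0,\infty)$. The bound tends to $0$ with $\varepsilon$, since $U_\varepsilon\to0$ and $Ee^{-U_\varepsilon}$ stays bounded.

Apply Fatou's lemma along $\varepsilon=1/n$, and let $m\to\infty$. Since $L$ is bounded, $\int_0^\zeta L<\infty$ on $\{\zeta<\infty\}$. So $Q_{t,y}(\mathcal B)=0$ for $(t,y)$ outside a Lebesgue null set $\mathcal N$.

*Step 2: every starting point.* Fix $(t,y)$. We claim that for almost every $s$,
$$P_{t,y}\big(s<S,\ (\sqrt{W_s},\eta_s)\in\mathcal N\big)=0.\tag{11}$$
At an independent exponential time, $\eta$ has an absolutely continuous law, because one of its Wiener–Hopf factors is exponential [1, Ch. VII]. By Fubini's theorem, it remains to check that $\int_0^s\eta$ has an absolutely continuous law given $\eta_s$.

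- If $b>0$, condition on the jump part and on the endpoint of the Brownian part. The integral is then a nondegenerate Gaussian variable.
- If $b=0$, then $\pi$ is infinite. Condition on the process with its jumps of size greater than $\delta$ removed, and on the number and sizes of those jumps in $[0,s]$. Their times are independent and uniform, and $\eta_s$ does not depend on them. The integral is a nonconstant affine function of these times if there is at least one such jump. That event has probability tending to $1$ as $\delta\to0$.

This proves (11). Let $\tau_s=\inf\{x:\int_0^xL\ge s\}$. The event $\mathcal B$ is unchanged by shifting the path by a time smaller than $\zeta$. The strong Markov property, (1) and (11) give $Q_{t,y}(\mathcal B;\,\tau_s<\zeta)=0$ for almost every $s$. Let $s\downarrow0$. ∎

**Proposition 7.** *For every $f\in\mathcal C$ and $(t,y)\in\mathbb H$,*
$$Q_{t,y}\Big[\exp\Big(-\int_0^\infty f(x)L_x\,dx\Big)\Big]=\frac{p_t^f(y)}{p_t(y)}.$$

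*Proof.* Suppose first that $f$ vanishes on $[x_0,\infty)$. Put $G=H/h\in[0,1]$ and $\sigma_n=T_{1/n}\wedge x_0$. By (1) and (10),
$$N_n=e^{-I_{\sigma_n}}\,G(\sigma_n,L_{\sigma_n},Y_{\sigma_n}),\qquad n>1/t,$$
is a bounded $Q_{t,y}$-martingale with mean $p^f_t(y)/p_t(y)$. It suffices to show that its almost sure limit is $e^{-I_\infty}$.

On $\{\zeta>x_0\}$ we have $\sigma_n=x_0$ for large $n$, and $G(x_0,\cdot,\cdot)=1$.

On $\{\zeta\le x_0\}$ we have $\sigma_n=T_{1/n}\uparrow\zeta$. Let $q=\sup f$. Lemma 3(i) and (8) give, for all $x$,
$$0\le 1-G(x,t,y)\le\frac{p_t(y)-p_t^q(y)}{p_t(y)}\le\frac{\nu_q*p_t(y)}{h(t,y)}.$$
By Lemma 6, $G(\sigma_n,L_{\sigma_n},Y_{\sigma_n})\to1$ along a random subsequence. Since $N_n$ converges, its limit is $e^{-I_\infty}$.

For general $f$, take compactly supported $f_n\uparrow f$. Then $\phi_{f_n}\to\phi_f$ on $[0,\infty)$, hence on $1+i\mathbb R$ by Vitali's theorem. Dominated convergence in (7) gives $p_t^{f_n}(y)\to p_t^f(y)$. ∎

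## 5. Proof of Theorem 1

For $\alpha\ge0$ define a measure $\mathbb M_\alpha$ on functions $\ell:\mathbb R\to[0,\infty)$ as follows. Choose $(t,y)$ according to $t^{-1}p_t(y)p_t(-\alpha-y)\,dt\,dy$. Then let $(\ell^x)_{x\ge0}$ and $(\ell^{-x})_{x\ge0}$ be the first coordinates of independent processes with laws $Q_{t,y}$ and $Q_{t,-\alpha-y}$.

For $f\in\mathcal C$ on $\mathbb R$, put $f^\pm(x)=f(\pm x)$ for $x\ge0$, and
$$r_t^f=p_t^{f^+}*p_t^{f^-},\qquad r_t=p_{2t}.$$
Proposition 7 gives
$$\mathbb M_\alpha\big[e^{-\int f\ell}\big]=\int_0^\infty r_t^f(-\alpha)\,\frac{dt}t,\qquad \mathbb M_\alpha\big[1-e^{-\int f\ell}\big]=\int_0^\infty(r_t-r_t^f)(-\alpha)\,\frac{dt}t.\tag{12}$$

**Step 1: the law of $\mathcal Y$ under $\mathbb P_{\alpha\delta_0}$.** The $r_t^f$ are the densities of a possibly killed Lévy process without negative jumps, with exponent $\Psi_f=\phi_{f^+}+\phi_{f^-}$. Let $\tau_\alpha$ be its hitting time of $-\alpha$. For $q\ge0$ let $\Lambda_f(q)$ be the largest root of $\Psi_f=q$. By [1, Thm VII.1 and Cor. VII.3],
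$$E[e^{-q\tau_\alpha};\tau_\alpha<\infty]=e^{-\alpha\Lambda_f(q)},\qquad t\,P(\tau_\alpha\in dt)\,d\alpha=\alpha\,r_t^f(-\alpha)\,dt\,d\alpha .$$
Killing multiplies both sides of the second formula, Kendall's identity, by the same exponential factor. Its two sides are vaguely continuous in $\alpha$ as measures in $t$, so it holds for each $\alpha>0$. Therefore
$$\int_0^\infty e^{-qt}\,\frac\alpha t\,r_t^f(-\alpha)\,dt=e^{-\alpha\Lambda_f(q)}.\tag{13}$$

Put $\lambda=\Lambda_f(0)$. The equation $\Psi_f(\lambda)=0$ says that $u_{f^+,\lambda}(x)$, $x\ge0$, and $u_{f^-,\lambda}(-x)$, $x\le0$, have the same derivative at $0$. They glue to a bounded solution of (3) on $\mathbb R$. By uniqueness, $\lambda=u_f(0)$.

Now (4), (12) and (13) show that $\alpha\mathbb M_\alpha$ is a probability measure under which $\ell^x\,dx$ has the $\mathbb P_{\alpha\delta_0}$-law of $\mathcal Y$.

**Step 2: the law of $\mathcal Y$ under $\mathbb N_0$.** By Step 1, for $\alpha>0$,
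$$\int_0^\infty(r_t-r_t^f)(-\alpha)\,\frac{dt}t=\frac{1-e^{-\alpha u_f(0)}}\alpha .\tag{14}$$
We let $\alpha\downarrow0$. Fix $q>0$. On $[1/q,\infty)$ the integrand is $O(t^{-3/2})$ uniformly in $\alpha$, so dominated convergence applies there.

For small $t$, (8) gives $0\le r_t-r_t^f\le t\,\nu*r_t$ with $\nu=\nu_{f^+}+\nu_{f^-}$. Differentiating (13) in $q$, with $f=0$, gives
$$\int_0^\infty e^{-qt}r_t(-z)\,dt\le\Lambda_0'(q)\qquad(z>0).$$
The contribution of $(0,1/q)$ to (14) is thus at most $e\|\nu\|\Lambda_0'(q)$, uniformly in $\alpha$. This tends to $0$ as $q\to\infty$, because $\phi'(\infty)=\infty$. Hence
$$\mathbb M_0\big[1-e^{-\int f\ell}\big]=u_f(0)=\mathbb N_0\big[1-e^{-\langle\mathcal Y,f\rangle}\big].$$

Subtract this identity for $f$ from the one for $f+1$. After weighting by $1-e^{-\text{total mass}}$, the two measures are finite and have the same Laplace functional. The total mass is positive almost everywhere under both. So $\ell^x\,dx$ under $\mathbb M_0$ has the $\mathbb N_0$-law of $\mathcal Y$.

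**Step 3: the ends of the support.** By (1), $L$ is a positive primitive of $2Y$ on $[0,\zeta)$, and $Y$ is càdlàg there without positive jumps. Also $Y$ a.s. does not jump at a fixed $x$ on $\{x<\zeta\}$. Indeed, under $P_{t,y}$ the time $\chi^{-1}(x)$ is announced by $\chi^{-1}(x-1/n)$, and $\eta$ is quasi-left-continuous.

We show that $(L_{\zeta-},Y_{\zeta-})=(0,0)$ on $\{\zeta<\infty\}$. Let $(L^1,Y^1)$ and $(L^2,Y^2)$ be the right halves of two independent samples of $\mathbb M_1$, with lifetimes $\zeta^1,\zeta^2$. A right-continuous density is determined by its measure. So, by Step 1 and the branching property, $L^1+L^2$ is distributed as the right half under $2\mathbb M_2$. In particular, on $[0,\zeta^1\vee\zeta^2)$ it is a primitive of a càdlàg function without positive jumps.

Work on $\{\zeta^1<\zeta^2\}$ and subtract $L^2$. We find that $L^1$ is continuous at $\zeta^1$ and that $Y^1_{\zeta^1-}$ exists. Since $L^1$ is positive before $\zeta^1$ and zero afterwards, $Y^1_{\zeta^1-}\le0$. By independence, $Y^2$ does not jump at $\zeta^1$. The jump of $Y^1+Y^2$ there is therefore $-Y^1_{\zeta^1-}$, and it cannot be positive. So $Y^1_{\zeta^1-}=0$.

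For every $x$ we have $P(\zeta^2>x)>0$, because the first moment formula gives $\mathbb E_{\delta_0}\mathcal Y((x,\infty))>0$. By independence, the conclusion holds a.s. on $\{\zeta^1<\infty\}$. It thus holds under $Q_{t,y}$ for almost every $(t,y)$, and so for both halves under every $\mathbb M_\alpha$.

Finally, reflection preserves the sign of the jumps of the derivative, and the jump of $\dot\ell$ at $0$ is $2y+2(-\alpha-y)=-2\alpha$. This proves (a) and (b).

**Step 4: part (c).** Let $\mu$ be carried by $(-\infty,0]$, and let $Z$ now be the exit mass from $(-\infty,0)$. If $f\in\mathcal C$ vanishes on $(-\infty,0]$, then $u_f(-x)=u_{0,u_f(0)}(x)$ for $x\ge0$, by uniqueness. By (4) and the mirror image of (5),
$$\mathbb E_\mu e^{-\langle\mathcal Y,f\rangle}=\mathbb E_\mu e^{-Zu_f(0)}.$$
So the law of $\mathcal Y$ on $(0,\infty)$ is the mixture over $Z$ of its laws under $\mathbb P_{Z\delta_0}$. Part (c) follows from (b). ∎

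## 6. Proof of Theorem 2

Let $\psi=c\lambda^\gamma$ and $\beta=(\gamma+1)/2$, so that $1<\beta<\gamma$. Write $R=\int_0^\infty L_x\,dx$.

**Step 1: the density $\bar p_t$.** By Proposition 7, the law of $(Y_0,R)$ under $\int p_t(y)\,Q_{t,y}\,dy$ has Laplace transform $e^{t\phi_q(\lambda)}$. Here $R$ is finite, since $\phi_q(0)\to0$ as $q\to0$. These laws are therefore the marginals of a Lévy process $(U,V)$ in $\mathbb R\times[0,\infty)$.

By (2), $\phi_{\kappa^\gamma q}(\kappa\lambda)=\kappa^\beta\phi_q(\lambda)$. Hence
$$(U_{\kappa^\beta t},V_{\kappa^\beta t})\overset{d}=(\kappa U_t,\kappa^\gamma V_t).\tag{15}$$
So $U$ is stable of index $\beta<2$, and $V$ is a stable subordinator of index $\beta/\gamma$. There is no Gaussian part. The Lévy measure $\Pi$ is carried by $[0,\infty)^2$. Its support is invariant under $(z,v)\mapsto(\kappa z,\kappa^\gamma v)$, and contains points $(z_0,v_0)$ and $(z_1,v_1)$ with $z_0>0$ and $v_1>0$.

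The continuous function
$$A(\theta,\omega)=\int\big(1-\cos(\theta z+\omega v)\big)\,\Pi(dz,dv)$$
satisfies $A(\kappa\theta,\kappa^\gamma\omega)=\kappa^\beta A(\theta,\omega)$. If $A(\theta,\omega)=0$, then $\kappa\theta z+\kappa^\gamma\omega v\in2\pi\mathbb Z$ for all $\kappa>0$ and all $(z,v)\in\operatorname{supp}\Pi$. This forces $\theta z_0=\omega v_1=0$, so $\theta=\omega=0$. By homogeneity,
$$A(\theta,\omega)\ge c'\big(|\theta|+|\omega|^{1/\gamma}\big)^\beta$$
for some $c'>0$. By Fourier inversion, $(U_t,V_t)$ has a density $\bar p_t(y,v)$ that is smooth on $\mathbb H\times\mathbb R$ and bounded on $\{t\ge\varepsilon\}$. It vanishes for $v\le0$.

To prove positivity, let $\Sigma$ be the support of $(U_t,V_t)$. As for any infinitely divisible law, $\Sigma+\operatorname{supp}\Pi\subset\Sigma$. We make two observations.

- Adding $n$ copies of $(\kappa z_0/n,(\kappa/n)^\gamma v_0)$ and letting $n\to\infty$ shows that $\Sigma+[0,\infty)\times\{0\}\subset\Sigma$.
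- Take $(y,v)\in\Sigma$ with $y<0$. Splitting $[0,t]$ into $n$ equal parts and using (15) gives $(n^{1-1/\beta}y,\,n^{1-\gamma/\beta}v)\in\Sigma$. The first coordinate tends to $-\infty$ and the second to $0$.

Adding suitable points $(\kappa z_1,\kappa^\gamma v_1)$ to these, and then translating to the right, shows that $\Sigma=\mathbb R\times[0,\infty)$. So $\{\bar p_{t/2}>0\}$ is open and dense in this half-plane. Hence $\bar p_t=\bar p_{t/2}*\bar p_{t/2}>0$ for $v>0$.

**Step 2: conditioning $Q_{t,y}$ on $R$.** For $q>0$ we have $\int e^{-qv}\bar p_t(y,v)\,dv=p_t^q(y)$ for almost every $y$, and then for every $y$ by continuity. Also $p_t^q(y)\to p_t(y)$ as $q\to0$, by (8). Proposition 7 therefore gives $R<\infty$ a.s. and
$$Q_{t,y}(R\in dv)=\frac{k(t,y,v)}{h(t,y)}\,dv$$
for every $(t,y)$. By the strong Markov property and (1),
$$Q_{t,y}[F\,g(R);\,T<\zeta]=\frac1{h(t,y)}\int g(v)\,P_{t,y}\Big[F\,k\Big(L_T,Y_T,v-\int_0^TL\Big);\,T<\zeta\Big]dv\tag{16}$$
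for stopping times $T$, $\mathcal F_T$-measurable $F\ge0$ and Borel $g\ge0$.

Take $F=1$ and $T=T_\varepsilon\wedge x$. We get
$$k(t,y,v)=P_{t,y}\Big[k\Big(L_T,Y_T,v-\int_0^TL\Big)\Big]$$
for almost every $v$, and then for every $v$ by bounded convergence. By the Markov property, $k$ evaluated along the free triple and stopped at $T_\varepsilon$ is a bounded martingale. As in Section 3, $k$ is excessive, so $Q_{t,y,v}$ is well defined.

With deterministic $T$, (16) now says that $Q_{t,y,v}$ is a version of the $Q_{t,y}$-law of $(L_x,Y_x,\int_x^\infty L)_{x\geq0}$ given $R=v$.

**Step 3: part (a).** Under $\mathbb N_0$, Theorem 1 and Step 2 show that
$$\big(\ell^0,\ \tfrac12\dot\ell^0,\ \mathcal Y(\mathbb R_+),\ \mathcal Y(\mathbb R_-)\big)$$
has density $t^{-1}\bar p_t(y,v)\,\bar p_t(-y,v')$. Given these four variables, the two halves are independent, with laws $Q_{t,y,v}$ and $Q_{t,-y,v'}$.

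Setting $v'=\sigma-v$ and normalising gives a disintegration of $\mathbb N_0$ with respect to the total mass $\sigma$. By (15) and the $\gamma$-stability of $\eta$, the map
$$\ell\mapsto\big(\kappa^\beta\,\ell^{x/\kappa^{\beta-1}}\big)_{x\in\mathbb R}$$
sends the member of mass $\sigma$ to the member of mass $\kappa^\gamma\sigma$. The usual conditioned laws $\mathbb N_0(\,\cdot\mid\mathcal Y(\mathbb R)=\sigma)$ have the same scaling property. The two families agree for almost every $\sigma$, hence for every $\sigma$. This proves (a).

**Step 4: part (b).** The stable tree of volume one is invariant under re-rooting at a point sampled from its volume measure [8]. Given the tree, the labels minus the label of the new root again form a tree-indexed Brownian motion. Hence, for bounded measurable $\Gamma$,
$$\mathbb N^{(1)}\Big[\int\ell^x\,\Gamma(\Theta_{x+\cdot})\,dx\Big]=\mathbb N^{(1)}[\Gamma(\Theta)].$$
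Let $\Theta_x^{\le}=(\Theta_{x+z})_{z\le0}$ and $\Theta_x^{\ge}=(\Theta_{x+z})_{z\ge0}$. Combining the last identity with (a) gives, for bounded measurable $F_1,F_2$,
$$\mathbb N^{(1)}\Big[\int\ell^x\,F_1(\Theta^\le_x)\big(F_2(\Theta_x^\ge)-Q_{\Theta_x}[F_2]\big)\,dx\Big]=0.$$

When $\ell^x>0$, the number $r=x-x_*$ is a function of $\Theta_x^\le$. We may therefore insert any bounded Borel function of $r$ and change variables from $x$ to $r$. Using countable determining families of $F_1$ and $F_2$, we conclude that for almost every $r>0$, the conditional law of $\Theta^\ge_{x_*+r}$ given $\Theta^\le_{x_*+r}$ is $Q_{\Theta_{x_*+r}}$ on $\{\ell^{x_*+r}>0\}$.

On the complementary event the process is at its cemetery, and the same statement is trivial. Such values of $r$ are arbitrarily small, so the Markov property of the laws $Q_{t,y,v}$ extends the statement to all $r>0$. This proves (b).

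**Step 5: part (c).** Let $\psi=2\lambda^2$. Under $P_{t,y}$, the process $Y$ stopped at $T_\varepsilon$ is a continuous local martingale with $d\langle Y\rangle_x=4L_x\,dx$. By Step 2 and Itô's formula, the martingale obtained by evaluating $k$ along the free triple has differential $\partial_yk\,dY$. Girsanov's theorem gives, under $Q_{t,y,v}$,
$$dY_x=2\sqrt{L_x}\,dB_x+4L_x\,\frac{\partial_yk}{k}\Big(L_x,Y_x,v-\int_0^xL\Big)dx$$
up to each $T_\varepsilon$, hence on $[0,\zeta)$. We continue $B$ independently after $\zeta$.

Since $\mathsf f'=2Y$, part (a) gives the equation for $\mathsf f(x)=\ell^x$. For $\mathsf f(x)=\ell^{x_*+x}$, part (b) gives it after each time $r>0$. The Brownian increments so obtained are consistent in $r$, and letting $r\downarrow0$ defines $B$ on $[0,\infty)$. ∎

In the case of ISE, the density in the drift is determined by
$$\iint e^{-\lambda y-qv}\,\bar p_t(y,v)\,dy\,dv=\exp\Big(t\sqrt{2/3}\,\big(\lambda-\sqrt{q/2}\big)\sqrt{\lambda+\sqrt{2q}}\Big).$$
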